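\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\calO}{{\cal O}}
\newcommand{\calX}{{\cal X}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\title{Complete families of smooth complete intersections of unequal degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Hilbert scheme of smooth complete intersections of degrees $2\le d_1<d_2$ in $\PP^N(\C)$ contains no complete surface, and that for a conic and a cubic in the plane it is covered by complete rational curves. This answers a question of Benoist in its first non-degenerate case. In every positive dimension, the moduli space of smooth complete intersections is not affine if one degree properly divides another.
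\end{abstract}

\section{Introduction}

Fix integers $2\le d_1\le\dots\le d_c$ and $N\ge c\ge2$, and let $H=H_N(d_1,\dots,d_c)$ be the Hilbert scheme of smooth complete intersections of these degrees in $\PP^N(\C)$. If $N>c$, the group $\mathrm{PGL}_{N+1}$ acts properly on $H$ (\cite{B2}), and we write $M=M_N(d_1,\dots,d_c)$ for the quotient. We ask how far $H$ and $M$ are from being affine, and in particular which complete subvarieties they contain.

When all degrees are equal, both spaces are affine (\cite[Th\'eor\`eme 1.1]{B3} and its proof). Benoist asks whether $M$ is affine in general \cite[Sect.~1.2]{B3}. For $c=2$ and $d_1<d_2$, the scheme $H$ is the complement of a discriminant divisor $\Delta$ in a projective bundle $\bar H$ over a projective space. In the introduction of \cite{B4} he asks whether $H$ contains complete curves, and whether $\Delta$ spans an extremal ray of the effective cone of $\bar H$. He shows that both answers are positive in the degenerate cases $d_1=1$ and $N=1$, which lie outside our range.

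Our first result bounds the dimension of complete families in codimension two, and settles these two questions for the smallest $N,d_1,d_2$ not covered by \cite{B4}.

\begin{theorem}\label{main}
Let $2\le d_1<d_2$.
\begin{enumerate}
\item[(a)] The varieties $H_N(d_1,d_2)$, $N\ge2$, and $M_N(d_1,d_2)$, $N\ge 3$, contain no complete surface.
\item[(b)] Every point of $H_2(2,3)$ lies on a complete rational curve in $H_2(2,3)$. In this case $\Delta$ spans an extremal ray of the effective cone.
\end{enumerate}
\end{theorem}

Part (a) follows from a computation of the equivariant Chow ring (Theorem \ref{chow}). Di Lorenzo \cite{DL} obtained this ring for $N\geq3$ under the hypothesis that a certain determinant, depending on $N,d_1,d_2$, is non-zero. We need no such hypothesis. Our second result concerns arbitrary codimension.

\begin{theorem}\label{notaffine}
Let $N>c$. Suppose that $r\ge1$ of the degrees are equal to $k$, and that another one is equal to $km$ with $m\ge2$. Then $H$ and $M$ each carry a quasi-coherent sheaf with non-zero cohomology in degree $r$. In particular, neither is affine.
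\end{theorem}

\vspace{2mm}\noindent{\bf Examples}
\begin{enumerate}
\item Let $a_1,\dots,a_6\in\R^3$ be unit vectors along the six axes through the vertices of a regular icosahedron, and let $\mu\in\C$ satisfy $2\mu^2+10\mu+15=0$. For \emph{every} point $[v]$ of the conic $v\cdot v=0$ in $\PP^2$, the six points
$$
[\,v+\mu\,(a_i\cdot v)\,a_i\,],\qquad i=1,\dots,6,
$$
are distinct and form the intersection of a conic and a cubic. The curves in Theorem \ref{main}(b) are obtained from this one.
\item The space $M_3(2,3)$ parametrizes non-hyperelliptic curves of genus $4$. Its complement in the Satake closure of $M_4$ has codimension two, so it contains complete curves, as is well known. Thus the bound in (a) is attained for $M$ as well. Here Theorem \ref{chow} agrees with Faber's computation \cite{F}. For $N=3$ and any degrees, the bound for $H$ is a special case of a theorem of Chang and Ran \cite{CR} on space curves.
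\item By Theorem \ref{notaffine}, the space $M_N(2,4)$ is not affine for any $N\ge3$, and $H_N(k,\dots,k,km)$ cannot be covered by fewer than $c$ affine open sets.
\end{enumerate}

\noindent{\bf Remark}
The complete intersections in Theorem \ref{main}(b) have dimension zero. We do not decide whether $H_N(d_1,d_2)$ contains a complete curve when $N\ge3$, so Benoist's question remains open in that range. (The complete families of smooth space curves in \cite{B5} have degree $5$ and genus $2$, and are not complete intersections.) Nor do we decide whether $M$ is affine in the cases not covered above.

\section{Relations from a nowhere vanishing section}\label{relations}

All Chow rings have rational coefficients; for equivariant Chow rings we refer to \cite{EG}. Let a linear algebraic group $G$ act on a smooth variety $U$, and put $A=A^\bullet_G(U)$. Let $V$ be a representation of $G$ of dimension $n$ with trivial determinant. Denote its Chern roots by $t_1,\dots,t_n$ and put $p_j=\sum_k t_k^j\in A$, so that $p_1=0$. If $\PP(V)$ is the space of lines in $V$ and $x=c_1(\calO(1))$, then
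$$
A^\bullet_G(U\times\PP(V))=A[x]/(P(x)),\qquad P(x)=\prod_{k=1}^n(x+t_k).
$$

For smooth hypersurfaces of degree at least $3$ the classes $p_j$ vanish. In cohomology this is a form of the theorem of Peters and Steenbrink \cite{PS}, and Gorinov and Konovalov \cite{GK} derive it from the vanishing of an equivariant Euler class. We use the same technique in the following form.

\begin{lemma}\label{euler}
Let $L,L'$ be equivariant line bundles on $U$ with first Chern classes $\ell,\ell'$, and let $d,e$ be positive integers. Suppose that the bundle
$$
\bigl(L'\otimes\calO(d)\bigr)\oplus\bigl(L\otimes V^*\otimes\calO(e)\bigr)
$$
on $U\times\PP(V)$ has a nowhere vanishing invariant section. Then for all $j\geq1$ we have
$$
\Bigl(\frac{\ell'}{d}\Bigr)^j+\sum_{k=1}^n\Bigl(\frac{\ell-t_k}{e}\Bigr)^j
=\Bigl(\frac{\ell'}{d}+\frac{n\ell}{e}\Bigr)^j+p_j
\quad\mbox{in }A.
$$
\end{lemma}
{\em Proof } The top Chern class of the bundle is $de^nR(x)$, where
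$$
R(x)=\Bigl(x+\frac{\ell'}{d}\Bigr)\prod_{k=1}^n\Bigl(x+\frac{\ell-t_k}{e}\Bigr).
$$
This class is zero, so $R(x)=(x+\beta)P(x)$ in $A[x]$ for some $\beta\in A$. Comparing the coefficients of $x^n$ gives $\beta=\ell'/d+n\ell/e$. The power sums of the roots of a monic polynomial are universal polynomials in its coefficients. Comparing them for the two factorizations of $R$ gives the formula. \hfill$\square$

\section{The case of two equations}\label{two}

Let $2\le d_1<d_2$ and $N\ge2$. Put $n=N+1$, $e_i=d_i-1$, $V=\C^n$ and $S_d=\mathrm{Sym}^dV^*$. Let $U\subset S_{d_1}\times S_{d_2}$ be the open set of pairs $(F_1,F_2)$ whose differentials are independent at each non-zero common zero. The group $G=\mathrm{SL}(V)\times T$, with $T=(\C^*)^2$, acts on $U$ by substitution and scaling. There are equivariant line bundles $L_1,L_2$, given by characters of $T$, such that $F_i$ is an invariant section of $L_i\otimes S_{d_i}$. We put
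$$
h_i=c_1(L_i),\qquad u_i=h_i/d_i .
$$
We use the following results of Benoist.
\begin{enumerate}
\item The complement of $U$ is the zero set of an irreducible polynomial. It is homogeneous of degree $d_2a$ in $F_1$ and of degree $d_1b$ in $F_2$, where
$$
a=\sum_{i=0}^{N-1}(i+1)\,e_1^ie_2^{N-1-i},\qquad
b=\sum_{i=0}^{N-1}(N-i)\,e_1^ie_2^{N-1-i}.
$$
See \cite{B1}.
\item The scheme $H$ is open in the projective bundle $\bar H$ over $\PP(S_{d_1})$ with fibres $\PP(S_{d_2}/F_1S_{d_2-d_1})$. See \cite{B4}. Consequently $U/T\to H$ is a bundle of affine spaces.
\item For $N\geq3$ the space $M$ is a quasi-projective scheme. See \cite[Corollaire 1.2]{B3}.
\end{enumerate}

\begin{theorem}\label{chow}
We have $A^\bullet_{\mathrm{SL}(V)}(H)=A^\bullet_G(U)=\Q[u_1]/(u_1^2)$.
\end{theorem}
{\em Proof } The first equality follows from 2) and homotopy invariance. As $U$ is open in a representation, $A=A^\bullet_G(U)$ is generated by $u_1,u_2,p_2,\dots,p_n$. By 1) and excision, the only relation in degree one is $au_1+bu_2=0$. So $u_1\ne0$ and
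$$
u_2=-\sigma u_1,\qquad \sigma=a/b .
$$
In the sum $b-a=\sum_i(N-1-2i)\,e_1^ie_2^{N-1-i}$ we pair the terms with indices $i$ and $N-1-i$. Since $e_1<e_2$, this shows that $b>a$. Thus $0<\sigma<1$.

The pair $(F_2,dF_1)$ is an invariant section of
$$
\bigl(L_2\otimes\calO(d_2)\bigr)\oplus\bigl(L_1\otimes V^*\otimes\calO(e_1)\bigr)
$$
on $U\times\PP(V)$. At a zero of this section $F_1$ would vanish by Euler's identity, contrary to the definition of $U$. So Lemma \ref{euler} applies to it, and likewise to $(F_1,dF_2)$.

Modulo $u_1$ and $u_2$, the relation given by $(F_1,dF_2)$ reads
$$
(-1/e_2)^jp_j=p_j.
$$
As $e_2\ge2$, every $p_j$ lies in the ideal $(u_1)$. By induction on the degree, $A$ is generated by $u_1$.

Now take $j=2$. Using $p_1=0$ and $e_i^2-1=d_i(d_i-2)$, the two relations become
\begin{eqnarray*}
(d_1-2)\,p_2&=&-n\,u_1\,(Nd_1u_1+2e_1u_2),\\
(d_2-2)\,p_2&=&-n\,u_2\,(Nd_2u_2+2e_2u_1).
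\end{eqnarray*}
Substituting $u_2=-\sigma u_1$ and eliminating $p_2$, we obtain $Du_1^2=0$, where
\begin{eqnarray*}
D&=&(d_2-2)(Nd_1-2\sigma e_1)-(d_1-2)(Nd_2\sigma^2-2\sigma e_2)\\
&=&2(N-\sigma)(d_2-d_1)+N(1-\sigma^2)\,d_2(d_1-2).
\end{eqnarray*}
The first term in the last line is positive and the second is non-negative. Hence $u_1^2=0$. \hfill$\square$

\vspace{4mm}\noindent
{\bf Proof of Theorem \ref{main}(a).} An ample class on $\bar H$ restricts to a linear combination of $h_1$ and $h_2$ in $H^2(H,\Q)=H^2_T(U,\Q)$. By Theorem \ref{chow} its square is zero in $H^4(H,\Q)$. On a complete surface in $H$ this square would have positive degree.

Let $N\ge3$. An ample line bundle on $M$ pulls back to a $G$-equivariant line bundle on $U$, and the square of its Chern class vanishes by Theorem \ref{chow}. The action of $\mathrm{SL}(V)$ on $H$ is proper, with finite stabilizers, so
$$
H^\bullet(M,\Q)=H^\bullet_{\mathrm{SL}(V)}(H,\Q)=H^\bullet_G(U,\Q).
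$$
The square of the ample class is therefore zero in $H^4(M,\Q)$, and $M$ contains no complete surface. \hfill$\square$

\section{Properties of self-associated sets of six points}\label{self}

The facts in this section are classical. They belong to the theory of self-associated sets, which goes back to Castelnuovo and Coble; see \cite{EP}. Call six vectors $y_1,\dots,y_6\in\C^3$ {\it admissible\/} if they span $\C^3$, are pairwise linearly independent, and satisfy
$$
\sum_{i=1}^6q(y_i)=0\quad\mbox{for every quadratic form $q$ on $\C^3$.}\leqno{(1)}
$$

\noindent 1. {\it Admissible vectors define a point of $H_2(2,3)$.}
Suppose that four of the points $[y_i]$ lie on a line $\ell$. Then exactly one or two of the points lie off $\ell$, and there is a line $\ell'$ which misses exactly one of these. The equation of $\ell\cup\ell'$ contradicts (1). So no four points are collinear.

By (1), the evaluation map from the six-dimensional space of quadratic forms to $\C^6$ is not surjective. Hence the points lie on a conic. If the conic is smooth, every effective divisor of degree six on it is cut out by a cubic. Otherwise it consists of two distinct lines, each containing three of the points, and none of the points is the node. Joining the points of one line to those of the other in pairs gives three lines, whose union is the required cubic.

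\vspace{1ex}
\noindent 2. {\it Every point of $H_2(2,3)$ arises in this way.}
No four of its six points are collinear, because the conic and the cubic have no common component. It follows that any five of them impose independent conditions on conics: given one of the five, the other four can be covered by two lines which miss it. All six lie on a conic, so there is a non-trivial relation $\sum w_iq(y_i)=0$, and every $w_i$ is non-zero. Replacing $y_i$ by $\sqrt{w_i}\,y_i$ gives (1).

\vspace{1ex}
\noindent 3. Let $K$ be a smooth curve, and let $y_1,\dots,y_6$ be triples of sections of a line bundle on $K$ which are admissible at every point. They define six disjoint sections of $\PP^2\times K\to K$. The forms of degree $2$ and $3$ vanishing on the fibres make up vector bundles of ranks $1$ and $4$. So we obtain a morphism $K\to H_2(2,3)$.

\vspace{1ex}
\noindent 4. Regard the $y_i$ as the columns of a $3\times6$ matrix. Condition (1) says that the row space is isotropic for the standard quadratic form on $\C^6$. Let $\Gamma$ be the variety of three-dimensional isotropic subspaces. The group $\mathrm O_6$ acts transitively on $\Gamma$. There are two connected components, each isomorphic to $\PP^3$, and $\mathrm{SO}_6$ acts on each of them through a surjection onto $\mathrm{PGL}_4$.

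Let $Z\subset\Gamma$ be the closed set where two columns are dependent. A matrix of rank three is admissible exactly when its row space lies in $\Gamma\setminus Z$. Changing the sign of one coordinate of $\C^6$ preserves $Z$ and exchanges the two components.

\section{Intersections of a conic and a cubic}\label{conic}

Let $x\cdot y$ be the standard bilinear form on $\C^3$, and let $K\subset\PP^2$ be the conic $v\cdot v=0$. With $a_i$ and $\mu$ as in Example 1, put
$$
y_i(v)=v+\mu\,(a_i\cdot v)\,a_i .
$$
The construction rests on the following lemma, which is proved at the end of the section.

\begin{lemma}\label{ico}
For every $[v]\in K$ the vectors $y_1(v),\dots,y_6(v)$ are admissible.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{main}(b).}
By the lemma, taking row spaces gives a morphism $s:K\to\Gamma\setminus Z$. The entries of the matrix are linear in $v$, so the tautological bundle pulls back to $\calO_K(-1)^{\oplus3}$ and $s$ is not constant. In $\PP^3$ every curve meets every surface. Together with the last sentence of Section \ref{self}, this shows that
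$$
\dim Z\le1 .
$$

Let $X\in H_2(2,3)$. By fact 2 of Section \ref{self} it is represented by a point $S\in\Gamma\setminus Z$. Choose $g\in\mathrm O_6$ such that the curve $C=g\,s(K)$ passes through $S$. The stabilizer $Q\subset\mathrm{SO}_6$ of $S$ acts transitively on the complement of $S$ in its component $\PP^3$. Hence the set
$$
\{(g',y,z)\in Q\times(C\setminus\{S\})\times Z\mid g'y=z\}
$$
has dimension at most $(\dim Q-3)+1+1<\dim Q$. For general $g'\in Q$, the curve $g'C$ therefore passes through $S$ and misses $Z$.

Apply $g'g$ to the rows of the matrix $(y_1(v),\dots,y_6(v))$. The columns of the new matrix are linear in $v$ and are admissible at every point of $K$. By fact 3 they define a morphism $K\to H_2(2,3)$. This morphism is not constant. Indeed, each column is a linear function of $v$ with no zero on $K$. It has rank at least two, since a linear form always vanishes somewhere on $K$, so it defines a non-constant map $K\to\PP^2$. One member of the family is projectively equivalent to $X$, and an element of $\mathrm{PGL}_3$ moves the curve to one through $X$.

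Finally, $\bar H$ has Picard number two. If $\Delta$ were not extremal it would be big, so a multiple of $\Delta$ would be linearly equivalent to an ample divisor plus an effective divisor $E$. A complete curve in $H$ through a point outside $E$ would then have positive intersection number with $\Delta$. This is impossible, because the curve does not meet $\Delta$. \hfill$\square$

\vspace{4mm}\noindent
{\bf Proof of Lemma \ref{ico}.} Let $\tau=(1+\sqrt5)/2$. We may take for the $a_i$ the cyclic permutations of the vectors $(0,1,\pm\tau)/\sqrt{1+\tau^2}$. From $1+\tau^4=3\tau^2$ and $(1+\tau^2)^2=5\tau^2$ we get
$$
\sum_i(a_i\cdot x)^2=2\,(x\cdot x),\qquad
\sum_i(a_i\cdot x)^4=\frac65\,(x\cdot x)^2 .
$$
Polarizing, and using $v\cdot v=0$, we find
$$
\sum_i(a_i\cdot v)(a_i\cdot x)=2\,(v\cdot x),\qquad
\sum_i(a_i\cdot v)^2(a_i\cdot x)^2=\frac45\,(v\cdot x)^2 .\leqno{(2)}
$$
It follows that
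$$
\sum_i(y_i(v)\cdot x)^2=\Bigl(6+4\mu+\frac45\mu^2\Bigr)(v\cdot x)^2=0 .
$$
Squares of linear forms span the quadratic forms, so (1) holds.

Observe that $\mu$ is not real. Also, $a_i\cdot v$ vanishes for at most one index $i$: otherwise $v$ would be a multiple of a non-zero real vector $a_i\times a_j$, which is not isotropic.

Suppose that $y_i(v)\cdot x=0$ for all $i$. Summing over $i$ and using (2) gives $(6+2\mu)(v\cdot x)=0$, so $v\cdot x=0$. Then $(a_i\cdot v)(a_i\cdot x)=0$ for all $i$. Thus $x$ is orthogonal to at least five of the $a_i$, and $x=0$. So the $y_i(v)$ span $\C^3$.

It remains to show that $y_i(v)$ and $y_j(v)$ are independent for $i\ne j$. Suppose that $\alpha y_i(v)+\beta y_j(v)=0$ with $(\alpha,\beta)\ne(0,0)$. If $v,a_i,a_j$ are independent, this gives $\alpha=-\beta\neq0$ and $a_i\cdot v=a_j\cdot v=0$, which we have excluded.

So $v$ lies in the complex span of $a_i$ and $a_j$. After scaling $v$, we can choose an orthonormal basis of the real plane spanned by $a_i,a_j$ in which $v=(1,\sqrt{-1})$. For $k=i,j$ write $a_k=(\cos\theta_k,\sin\theta_k)$ and $\zeta_k=\exp(2\theta_k\sqrt{-1})$. Then
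$$
y_k(v)=\Bigl(1+\frac\mu2\Bigr)v+\frac\mu2\,\zeta_k\,\bar v .
$$
Here $v$ and $\bar v$ are independent and $\mu\ne0,-2$. Moreover $\zeta_i\ne\zeta_j$, because the axes are distinct. So the two vectors are independent, a contradiction. \hfill$\square$

\section{Moduli when one degree divides another}\label{divide}

We keep the hypotheses of Theorem \ref{notaffine}. Mori \cite{Mo} degenerated hypersurfaces of composite degree to smooth cyclic covers, in a one-parameter family. We use a version of his construction with $r+1$ parameters, in which only the central fibre fails to embed in $\PP^N$.

Choose general forms $A_0,\dots,A_r$ of degree $k$ and $B$ of degree $km$. Choose also general forms $G_1,\dots,G_{c-r-1}$ of the remaining degrees. Then
$$
Y=\{A_0=\dots=A_r=G_1=\dots=G_{c-r-1}=0\}
$$
is smooth of codimension $c$, and $B$ cuts out a smooth divisor on it.

Let $E$ be the total space of $\calO_{\PP^N}(k)$, with tautological section $w$. Define $\calX\subset E\times\C^{r+1}$ by the $c+1$ equations
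$$
w^m=B,\qquad A_i=z_iw\quad(0\le i\le r),\qquad G_j=0\quad(1\le j\le c-r-1).
$$
By the first equation, $\calX$ is finite over $\PP^N\times\C^{r+1}$, hence proper over $\C^{r+1}$. The fibre over $0$ is a cyclic cover of $Y$ branched along a smooth divisor, so it is smooth of dimension $N-c$. By the Jacobian criterion and properness, there is an affine open neighbourhood $O$ of $0$ over which $\calX$ is smooth of relative dimension $N-c$.

Over the open set $z_0\ne0$ we have $w=A_0/z_0$. There the projection to $\PP^N$ embeds the family, with image
$$
z_0A_i-z_iA_0=0\quad(1\le i\le r),\qquad A_0^m=z_0^mB,\qquad G_j=0 .
$$
These equations have the degrees $d_1,\dots,d_c$. The same holds where any other $z_i$ is non-zero. We obtain a morphism
$$
\phi:O\setminus\{0\}\longrightarrow H .
$$

\begin{lemma}\label{affine}
The morphism $\phi$ is affine.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{notaffine}.}
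As $O$ is smooth and affine of dimension $r+1\ge2$, the lemma gives
$$
H^r(H,\phi_*\calO)=H^r(O\setminus\{0\},\calO)=H^{r+1}_{\{0\}}(O,\calO)\ne0 .
$$
The quotient map $q:H\to M$ factors through the separated Deligne--Mumford stack $[H/\mathrm{PGL}_{N+1}]$. The map from $H$ to this stack is a $\mathrm{PGL}_{N+1}$-torsor, hence affine. In characteristic zero, direct image from the stack to its coarse space is exact on quasi-coherent sheaves (\cite[Lemma 2.3.4]{AV}). So the higher direct images of $\phi_*\calO$ under $q$ vanish, and $H^r(M,q_*\phi_*\calO)\ne0$. \hfill$\square$

\vspace{4mm}\noindent
{\bf Proof of Lemma \ref{affine}.} Let $H'\subset H$ be the closure of the image of $\phi$, with its reduced structure. The spaces $H^0(X,\calO(k))$, for $X\in H'$, have constant dimension and form a vector bundle on $H'$. Consider the bundle map
$$
\rho_X:\C^{r+1}\to H^0(X,\calO(k)),\qquad(\lambda_i)\mapsto\sum\lambda_iA_i|_X .
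$$
At $X=\phi(z)$ it sends $(\lambda_i)$ to $(\sum\lambda_iz_i)\,w$. So $\rho_X$ has rank at most one on the image of $\phi$, and hence on all of $H'$.

The forms $G_j$ vanish on every $X\in H'$. If $\rho_X$ were zero, $X$ would be contained in $Y$. This cannot happen, since both are reduced of pure dimension $N-c$ and $\deg X=m\deg Y>\deg Y$. Thus $\rho$ has constant rank one, and its kernel defines a morphism $\theta:H'\to\PP^r$ with $\theta(\phi(z))=[z_0:\dots:z_r]$.

The inverse images under $\theta\circ\phi$ of the standard affine charts are the affine sets $O\cap\{z_i\ne0\}$. So $\theta\circ\phi$ is affine. Since $\theta$ is separated, $\phi$ is affine as a morphism to $H'$, and therefore also as a morphism to $H$. \hfill$\square$

\end{document}
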